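\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ha}{\hat\alpha}

\title{Long range asymmetric trap models on $\mathbb Z^d$: non-universal aging and a localization transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\X$ jump from $x$ to $y$ in $\Z^d$ at a rate of order $\tau_x^{a-1}\tau_y^a|x-y|^{-d-\beta}$, where the $\tau_x$ are iid with tail index $\alpha\in(0,1)$. For nearest neighbor jumps, the asymmetry parameter $a$ is known to affect only constants in the scaling limit and not to affect the aging function. We prove that this universality breaks down under power law jumps. If $a<\alpha$, $\beta\ne2$ and $d>\gamma:=\min(\beta,2)$, then $\X$ scales to a $\gamma$-stable process time-changed by an inverse stable subordinator of index
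$$\ha=\frac{\alpha-\kappa a}{1-\kappa a},\qquad \kappa=\frac{d-\gamma}{d+\beta-\gamma},$$
and it ages according to the arcsine law with parameter $\ha$. If $\beta<2$ and $a>\alpha$, then in every dimension, and whenever the model is defined, $\X$ {\em localizes} on a tight number of sites, at a distance from the origin whose order we determine.
\end{abstract}

\section{Introduction}

Trap models were proposed by Bouchaud \cite{B} to explain the slow relaxation of glasses. Each site $x$ of a graph is given a depth $\tau_x$, and the depths are iid with tail index $\alpha\in(0,1)$. In the version of Rinn, Maass and Bouchaud \cite{RMB}, a particle moves from $x$ to a neighbor $y$ at rate $\tau_x^{a-1}\tau_y^a$, with $a\in[0,1]$. The measure $\tau$ is reversible for every $a$. When $a=0$ the jump chain ignores the environment. When $a>0$, the {\em asymmetric} case, it is attracted by deep traps.

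The main conclusion of the nearest neighbor theory on $\Z^d$ is that $a$ is irrelevant. In $d=1$ the scaling limit is a singular diffusion and the particle localizes, both for $a=0$ \cite{FIN} and for $a>0$ \cite{BC05}. In $d\ge2$ the limit is a Brownian motion time-changed by an inverse $\alpha$-stable subordinator. This was proved in \cite{BC07} for $a=0$ and in \cite{BaC,C,M} for all $a$. The probability of finding the particle at the same site at two proportional large times, which is the basic {\em aging} function, converges to the arcsine law with parameter $\alpha$, again for all $a$ \cite{GS}.

Long jumps have been studied for $a=0$. Fontes and Mathieu \cite{FM} treat all transient and all planar jump chains, and find the index $\alpha$ once more. Barreto-Souza and Fontes \cite{BF} treat $\beta$-stable walks on $\Z$ with $\beta>1$, where the limit is a quasistable process. Noda \cite{N} proves aging on a large class of recurrent networks. A dependence of the index on $a$ is known on the complete graph, where it equals $(\alpha-a)/(1-a)$ for $a<\alpha$ \cite{G,BFGGM}.

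In this paper we allow both asymmetry and long jumps, with a kernel decaying like $|x|^{-d-\beta}$. We know of no earlier results for this model, and it behaves unlike either of its special cases. Put $\gamma=\min(\beta,2)$.

For $a<\alpha$, $\beta\neq2$ and $d>\gamma$, we obtain the scaling limit (Theorem~\ref{main}) and ordinary, non integrated, aging (Theorem~\ref{aging}). The index is no longer $\alpha$, but
$$\ha=\frac{\alpha-\kappa a}{1-\kappa a}<\alpha,\qquad\kappa=\frac{d-\gamma}{d+\beta-\gamma}.$$
This holds however large $\beta$ is, so an arbitrarily fast power law decay already destroys the universality described above. The formula tends to the complete graph value as $\beta\to0$ and to the nearest neighbor value as $\beta\to\infty$.

For $\beta<2$ there is a phase transition at $a=\alpha$. Above it, the law of the particle in a fixed environment concentrates on a tight number of sites, in every dimension (Theorem~\ref{loc}). For $\beta<\min(d,2)$, our theorems cover all $a>0$ for which the model exists, except $a=\alpha$.

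Let us explain where $\kappa$ comes from. A trap of depth $\ell$ captures the walk in one jump from the distance $r$ at which $\ell^ar^{-d-\beta}=r^{-\gamma}$. It therefore acts as a ball of radius $r$, whose capacity is $r^{d-\gamma}=\ell^{\kappa a}$. So it is found $\ell^{\kappa a}$ times more often than an ordinary site, and it holds the particle only for a time $\ell^{1-\kappa a}$.

The proofs for $a<\alpha$ use no heat kernel estimates. We write a Laplace transform of the clock process as the minimizer of a quadratic functional on the space of environments, and identify the minimizer by matching upper and lower bounds. This is an adaptation of the homogenization of domains with many small holes \cite{K,CM}. The time change to a variable speed walk is as in \cite{BaC,M}, and the use of the stationary environment to obtain independent increments goes back to \cite{M}. The homogenization arguments of the appendix follow classical lines \cite{KV,DFGW}; see \cite{FHS,CCKW} for long range conductances.

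Some questions remain open. Our quenched limits hold in probability, whereas those for nearest neighbors hold almost surely. We do not treat $a=\alpha$, nor $\beta=2$, nor $d\le\gamma$ with $a<\alpha$, nor $\beta>2$ with $a>\alpha$. In the localized phase we do not identify a scaling limit.

Section~\ref{model} describes the model and states the scaling limit, which is proved in Section~\ref{proof}. Sections~\ref{secaging} and~\ref{secloc} deal with aging and localization. Two homogenization lemmas are proved in the appendix.

\section{Model and first result}\label{model}

Let $d\ge1$ and $\beta>0$. Let $J$ be a function on $\Z^d$ with $J(0)=0$, $J(x)=J(-x)>0$ for $x\ne0$, and $|x|^{d+\beta}J(x)\to1$ as $|x|\to\infty$. Let $\tau=\{\tau_x:x\in\Z^d\}$ be iid with
$$\tau_0\ge1,\qquad P(\tau_0>u)\sim u^{-\alpha}\ \text{ as }u\to\infty,\qquad\alpha\in(0,1).$$
For $a\in(0,1]$ put
$$w_x=\tau_x^a,\qquad c_{xy}=J(y-x)\,w_xw_y .$$
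Given $\tau$, the trap model $\X$ jumps from $x$ to $y$ at rate $c_{xy}/\tau_x$. By the three series theorem, the total jump rates are almost surely finite if $a<\alpha(1+\beta/d)$, and almost surely infinite otherwise.

We write $\mathbb P_x,\mathbb E_x$ for the law and expectation given $\tau$, with starting point $x$. We write $P,E$ for those of $\tau$, and also for those of the process started at $0$ and integrated over $\tau$. The shifts are $(\theta_x\tau)_y=\tau_{x+y}$, and $Q_R=[-R,R]^d$. The letters $c,C$ denote positive constants that may change from line to line.

Until the end of Section~\ref{secaging}, and in the appendix, we assume that
\begin{equation}\label{hyp}
0<a<\alpha,\qquad\beta\ne2,\qquad d>\gamma=\min(\beta,2).
\end{equation}
In particular $m:=E(w_0)<\infty$.

\paragraph{Scaling factors and rescaled process.}
Let
$$\rho=\kappa a=\frac{a(d-\gamma)}{d+\beta-\gamma},\qquad \ha=\frac{\alpha-\rho}{1-\rho}.$$
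For real $n\ge1$ the depth scale is $u=n^{1/(\alpha-\rho)}$ and the time scale is $b=u^{1-\rho}=n^{1/\ha}$. Note that $nu^\rho=u^\alpha$. We set
$$\X^{(n)}_t=n^{-1/\gamma}\X_{bt},\qquad t\ge0.$$

\paragraph{Limit process.}
If $\beta<2$, let $Z$ be the symmetric stable process with L\'evy measure $m^2|z|^{-d-\beta}dz$. If $\beta>2$, let $Z$ be the Brownian motion with covariance $2A$, where $A$ is the positive definite homogenized matrix defined in the appendix. The energy of $F$ on $Q\subset\R^d$ is, respectively,
$$\I_Q(F)=\frac{m^2}2\int_Q\int_Q\frac{(F(z)-F(z'))^2}{|z-z'|^{d+\beta}}\,dz\,dz'\quad\text{or}\quad\I_Q(F)=\int_Q\nabla F\cdot A\nabla F .$$
With $2^*=2d/(d-\gamma)$, define
\begin{equation}\label{k}
k=\inf\Big\{\I_{\R^d}(G)+m\int_{\R^d}\frac{(1-G(z))^2}{|z|^{d+\beta}}\,dz:\ G\in L^{2^*}(\R^d)\Big\}.
\end{equation}
This is finite, as a smooth bump equal to $1$ near $0$ shows. It is positive by the Sobolev inequality. Let $\nu(dv)=\alpha v^{-1-\alpha}dv$ and $\sigma(v)=kv^{\rho-1}$, and put
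\begin{equation}\label{Phi}
\Phi(\lambda)=\int_0^\infty\frac{\lambda}{\lambda+\sigma(v)}\,kv^\rho\,\nu(dv)=\frac{\pi\alpha\,k^{1-\ha}}{(1-\rho)\sin\pi\ha}\,\lambda^{\ha}.
\end{equation}
The second equality follows from the substitution $y=\lambda/\sigma(v)$. Let $\Upsilon$ be a subordinator with Laplace exponent $\Phi$, independent of $Z$, and let $\Upsilon^{-1}$ be its inverse.

We say that rescaled processes converge {\em in $P$-probability} if their laws under $\mathbb P_0$ converge weakly, in probability with respect to $\tau$.

\begin{theorem}\label{main}
Assume (\ref{hyp}). As $n\to\infty$, $\X^{(n)}$ converges in $P$-probability to $(Z_{\Upsilon^{-1}_t})_{t\ge0}$ on $D([0,\infty),\R^d)$ with the $J_1$ topology.
\end{theorem}

\begin{remark}\label{deloc}
Thus $|\X_t|$ is of order $t^{\ha/\gamma}$. The limit has no atoms at positive times, so $\max_x\mathbb P_0(\X_t=x)\to0$ in probability. There is no localization under (\ref{hyp}).
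\end{remark}

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{Preliminaries}

\paragraph{Clock process.}
Let $X$ jump from $x$ to $y$ at rate $c_{xy}$, and let $S_t=\int_0^t\tau_{X_s}ds$. Then $\X_t=X_{S^{-1}_t}$. The rates of $X$ are symmetric and $E\sum_yc_{0y}<\infty$. Hence $X$ does not explode, and $(\theta_{X_t}\tau)_{t\ge0}$ is stationary, reversible and ergodic under $P$; see \cite{DFGW}. Put
$$Z^{(n)}_t=n^{-1/\gamma}X_{nt},\qquad S^{(n)}_t=b^{-1}S_{nt}.$$

\begin{lemma}\label{ip}
$Z^{(n)}$ converges to $Z$ in $P$-probability, in the $J_1$ topology. If $\beta<2$, then moreover, for each $\delta>0$:
\begin{itemize}
\item[(a)] the sum of the jumps of $Z^{(n)}$ of size at most $\delta$ up to time $t$ has second moment at most $Ct\delta^{2-\beta}$ under $P$;
\item[(b)] the rate $N_{n,\delta}=n\sum_{|y|>\delta n^{1/\beta}}c_{0y}$ converges in $L^1(P)$ as $n\to\infty$.
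\end{itemize}
\end{lemma}

\paragraph{Capacity of a deep trap.}
For $B\subset\Z^d$ let
$$\D_B(F)=\frac12\sum_{x,y\in B}c_{xy}(F(x)-F(y))^2,\qquad\D=\D_{\Z^d}.$$
For a depth $\ell$ let $r(\ell)=\ell^{a/(d+\beta-\gamma)}$, so that $r(\ell)^{d-\gamma}=\ell^\rho$. Given $K\geq1$, attach to each site $x$ the cube
$$B_x=(x+Q_{Kr(\tau_x)})\cap\Z^d .$$
We write $\bar F$ for the average of $F$ over $B_0$. The next lemma says that a trap of depth $\ell$ has capacity close to $k\ell^\rho$.

\begin{lemma}\label{cap}
Let $\eta>0$. For all sufficiently large $K$, the following hold given $\tau_0=\ell$.
\begin{itemize}
\item[(a)] For all large $\ell$ there is $h:\Z^d\to[0,1]$, depending measurably on $\tau$, with $h(0)=1$, $h=0$ off $B_0$, and $E(\D(h)\mid\tau_0=\ell)\le(k+\eta)\ell^\rho$.
\item[(b)] With probability tending to $1$ as $\ell\to\infty$, all $F:B_0\to[0,1]$ satisfy
$$\D_{B_0}(F)\ge\ell^\rho\big[k(F(0)-\bar F)^2-\eta\big].$$
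\end{itemize}
\end{lemma}

Both lemmas are proved in the appendix. Since $a<\alpha$, the cubes of deep traps are sparse: for fixed $\eps$ and $K$,
\begin{equation}\label{sparse}
E\big(|B_0|;\,\tau_0>\eps u\big)\to0,\qquad r(u)^du^{-\alpha}\to0\qquad\text{as }n\to\infty.
\end{equation}

\paragraph{A Fourier bound.}
Let $\psi(\xi)=\sum_yJ(y)(1-\cos\xi\cdot y)$. Then $\psi(\xi)\ge c|\xi|^\gamma$ on $[-\pi,\pi]^d$. Let $\hat e$ be the Fourier transform of the uniform law on $B_0$, and let $R=Kr(\tau_0)$. Use $|\hat e|\le1$ for $|\xi|\le1/R$ and Parseval's identity for $|\xi|>1/R$. As $d>\gamma$, this gives
\begin{equation}\label{four}
\int_{[-\pi,\pi]^d}\frac{|\hat e(\xi)|^2}{\psi(\xi)}\,d\xi\le CR^{\gamma-d}=CK^{\gamma-d}\tau_0^{-\rho}.
\end{equation}
We shall combine this with the inequality $c_{xy}\ge J(y-x)$.

\subsection{Convergence of the clock process}

Fix $\lambda,\mu>0$, write $\Phi=\Phi(\lambda)$, and define
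$$f_n(\tau)=\mathbb E_0\int_0^\infty\mu e^{-\mu t-\lambda S^{(n)}_t}dt,\qquad f_*=\frac\mu{\mu+\Phi},\qquad p(v)=\frac{\lambda}{\lambda+\sigma(v)}.$$
The set of {\em deep traps} is $\T_\eps=\{x:\eps u<\tau_x\le u/\eps\}$. Inside expectations, $v$ stands for $\tau_0/u$.

\begin{proposition}\label{clock}
As $n\to\infty$, $f_n\to f_*$ in $L^2(P)$. Moreover, for each $\eps\in(0,1)$,
\begin{equation}\label{attrap}
u^\alpha E\big[\big(f_n-f_*(1-p(v))\big)^2;\ 0\in\T_\eps\big]\to0 .
\end{equation}
\end{proposition}

\noindent{\bf Proof.} Let $V=n\lambda\tau_0/b=\lambda u^\alpha v$. For bounded functions $g$ of $\tau$, put
$$\mathcal E(g)=\frac12E\sum_yc_{0y}(g\circ\theta_y-g)^2,\qquad I(g)=n\mathcal E(g)+E(Vg^2)+\mu E(g-1)^2 .$$
By the Markov property, $f=f_n$ solves
$$(\mu+V)f-n\sum_yc_{0y}(f\circ\theta_y-f)=\mu .$$
Since $0\le f\le1$, this shows that $Vf$ is integrable. Multiplying by $g-f$ and integrating, we get, whenever $I(g)<\infty$,
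\begin{equation}\label{quad}
I(g)=I(f)+n\mathcal E(g-f)+E\big[(\mu+V)(g-f)^2\big].
\end{equation}
So $f$ minimizes $I$. In particular $n\mathcal E(f)\le I(0)=\mu$. Let $H(v)=kv^\rho p(v)$, so that $\Phi=\int H\,d\nu$. For real $y$,
\begin{equation}\label{series}
\min_{x\in\R}\big[kv^\rho(x-y)^2+\lambda vx^2\big]=H(v)y^2,
\end{equation}
and the minimum is attained at $x=(1-p(v))y$.

\medskip\noindent\emph{Upper bound.}
Fix $\eps$ and $\eta$, and take $K$ as in Lemma~\ref{cap}. For each $x$ with $\tau_x>\eps u$, let $h_x$ be the function of Lemma~\ref{cap}(a) centered at $x$. Set
$$g=f_*\Big(1-\sup_{x:\,\tau_x>\eps u}p(\tau_x/u)\,h_x(0)\Big),$$
with $\sup\emptyset=0$. A squared increment of a supremum is at most the sum of the squared increments. By translation invariance, then,
$$n\mathcal E(g)\le f_*^2\,nE\big[p(v)^2\D(h_0);v>\eps\big]\le f_*^2(k+\eta)u^\alpha E\big[p(v)^2v^\rho;v>\eps\big].$$
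Since $h_0(0)=1$,
$$E(Vg^2)\le f_*^2u^\alpha E\big[\lambda v(1-p(v))^2;v>\eps\big]+C\eps^{1-\alpha}.$$
By (\ref{sparse}), $P(g\ne f_*)\to0$. The measures $u^\alpha P(v\in\cdot)$ converge to $\nu$ on $(\eps,\infty)$, and they integrate $v^\rho$ uniformly there because $\rho<\alpha$. Now use (\ref{series}) with $y=1$, and the identity $\mu(1-f_*)=f_*\Phi$. We obtain
\begin{equation}\label{upper}
\limsup_nI(g)\le f_*^2\Phi+\mu(1-f_*)^2+C(\eta+\eps^{1-\alpha})=f_*\Phi+C(\eta+\eps^{1-\alpha}).
\end{equation}

\medskip\noindent\emph{Lower bound.}
Let $F(y)=f(\theta_y\tau)$. Call $x\in\T_\eps$ {\em good} if $B_x$ meets no other $B_{x'}$ with $x'\in\T_\eps$, and the event of Lemma~\ref{cap}(b) holds around $x$. By that lemma and (\ref{sparse}), $P(0\text{ is good}\mid0\in\T_\eps)\to1$. The cubes of good sites are disjoint, so translation invariance gives
$$\mathcal E(f)\ge E\big[\D_{B_0}(F);\ 0\text{ is good}\big].$$
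Applying Lemma~\ref{cap}(b) and then (\ref{series}), we find
\begin{equation}\label{low1}
n\mathcal E(f)+E(Vf^2)\ge u^\alpha E\big[H(v)\bar F^2;\,0\in\T_\eps\big]-C_\eps\eta-o(1).
\end{equation}
We bound $\bar F^2$ from below by $2f_*\bar F-f_*^2$. By translation invariance again,
$$u^\alpha E\big[H(v)\bar F;\,0\in\T_\eps\big]=E(f\,\Xi),\qquad\Xi=u^\alpha\sum_{x\in\T_\eps}H(\tau_x/u)\frac{1\{0\in B_x\}}{|B_x|}.$$
Here $E\Xi\to\Phi_\eps:=\int_\eps^{1/\eps}H\,d\nu$.

The variable $\Xi$ is a sum of independent terms. The spectral measure of $\Xi-E\Xi$ with respect to the shifts therefore has density at most $u^{2\alpha}E[H(v)^2|\hat e(\xi)|^2;\,0\in\T_\eps]$. By (\ref{four}), the integral of $1/\psi$ against this measure is at most
$$C_\eps K^{\gamma-d}u^{\alpha-\rho}=C_\eps K^{\gamma-d}n .$$
The integral of $\psi$ against the spectral measure of $f$ is
$$\frac12\sum_yJ(y)E(f\circ\theta_y-f)^2\le\mathcal E(f)\le\mu/n .$$
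The Cauchy--Schwarz inequality now gives
$$|E(f\,\Xi)-Ef\,E\Xi|\le C_\eps K^{(\gamma-d)/2}.$$
Insert this in (\ref{low1}). Let $n\to\infty$, then $K\to\infty$, then $\eta\to0$, and finally $\eps\to0$. The result is
\begin{equation}\label{lower}
I(f)\ge\Phi\,(2f_*Ef-f_*^2)+\mu E(f-1)^2-o(1)=f_*\Phi+\mu E(f-f_*)^2-o(1).
\end{equation}

\medskip\noindent\emph{Conclusion.}
As $I(f)\le I(g)$, the bounds (\ref{upper}) and (\ref{lower}) show that $f_n\to f_*$ in $L^2$ and that $I(f_n)\to f_*\Phi$. Now build $g$ from $\eps'<\eps$ and $\eta$. By (\ref{quad}),
$$\limsup_nE\big[V(g-f_n)^2\big]\le C(\eta+{\eps'}^{1-\alpha}).$$
On $\{0\in\T_\eps\}$ we have $V\ge\lambda\eps u^\alpha$. There we also have $g=f_*(1-p(v))$, unless $0\in B_x$ for some $x\ne0$ with $\tau_x>\eps'u$. The latter event is independent of $\tau_0$, and its probability vanishes by (\ref{sparse}). Letting $\eps',\eta\to0$ proves (\ref{attrap}). $\square$

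\medskip
The function $t\mapsto\mathbb E_0e^{-\lambda S^{(n)}_t}$ is monotone. Apply the continuity theorem for Laplace transforms along subsequences on which $f_n\to f_*$ almost surely for all rational $\mu$. This gives, for all $t,\lambda>0$,
\begin{equation}\label{lap}
\mathbb E_0\,e^{-\lambda S^{(n)}_t}\to e^{-t\Phi(\lambda)}\qquad\text{in }P\text{-probability}.
\end{equation}

\subsection{Proof of Theorem~\ref{main}}

We first show that $Z^{(n)}$ and $S^{(n)}$ are asymptotically independent. Fix $\xi\in\R^d$ and $\lambda>0$, and write $Ee^{i\xi\cdot Z_t}=e^{-t\Psi}$. Let
$$\Delta_n(t)=E\Big|\mathbb E_0\,e^{i\xi\cdot Z^{(n)}_t-\lambda S^{(n)}_t}-e^{-t(\Psi+\Phi)}\Big|.$$
By the Markov property and stationarity, $\Delta_n(t+s)\le\Delta_n(t)+\Delta_n(s)$. So $\Delta_n(t)\to0$ for every $t$ as soon as $\limsup_n\Delta_n(\delta)=o(\delta)$ as $\delta\to0$.

Put $A_n=e^{i\xi\cdot Z^{(n)}_\delta}$ and $A'_n=e^{-\lambda S^{(n)}_\delta}$. We have
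$$A_nA_n'=A_n+A_n'-1+(1-A_n)(1-A_n').$$
Lemma~\ref{ip} and (\ref{lap}) therefore give, for every $\eps>0$,
\begin{align*}
\limsup_n\Delta_n(\delta)&\le C\delta^2+\limsup_nE\big[|1-A_n|(1-A'_n)\big]\\
&\le C\delta^2+|\xi|\eps\Phi\delta+2\limsup_nE\big[1-A_n';\,|Z^{(n)}_\delta|>\eps\big].
\end{align*}
If $\beta>2$, the last term is $o(\delta)$, because $Z$ is a Brownian motion.

If $\beta<2$, fix $\eps'>0$. By Lemma~\ref{ip}(a), paths with no jump larger than $\eps'$ contribute at most $C\delta{\eps'}^{2-\beta}\eps^{-2}$. If there is such a jump at a time $s\le\delta$, use
$$1-A_n'\le\big(1-e^{-\lambda S^{(n)}_s}\big)+\big(1-e^{-\lambda(S^{(n)}_\delta-S^{(n)}_s)}\big)$$
and sum over all such jumps. By time reversal the two sums have the same mean. By the Markov property and the symmetry of $c_{xy}$, the second has mean at most $\delta E[N_{n,\eps'}(1-\mathbb E_0A_n')]$. By Lemma~\ref{ip}(b) and (\ref{lap}), this is at most $C_{\eps'}\delta^2$ in the limit. Letting $\delta$, $\eps'$ and $\eps$ tend to $0$ in this order, we get $\limsup_n\Delta_n(\delta)=o(\delta)$ in both cases.

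The Markov property and stationarity extend this to several times. Thus the finite-dimensional distributions of $(Z^{(n)},S^{(n)})$ converge in $P$-probability to those of $(Z,\Upsilon)$. Pass to a subsequence along which this convergence and that of Lemma~\ref{ip} hold for almost every $\tau$. The inverse of $S^{(n)}$ is continuous and nondecreasing, and so is $\Upsilon^{-1}$. Hence $(Z^{(n)},(S^{(n)})^{-1})$ converges weakly to $(Z,\Upsilon^{-1})$, in the product of the $J_1$ and locally uniform topologies.

Composition of a c\`adl\`ag function with a continuous nondecreasing one is $J_1$-continuous at every pair $(z,e)$ such that $z$ has no jump at a level where $e$ is flat. This follows at once from the sequential criterion for $J_1$ convergence in \cite[Proposition 3.6.5]{EK}. The pair $(Z,\Upsilon^{-1})$ has this property, since the independent processes $Z$ and $\Upsilon$ have no common jumps. As $\X^{(n)}=Z^{(n)}\circ(S^{(n)})^{-1}$, the theorem follows. $\square$

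\section{Aging}\label{secaging}

Let $U$ be the measure on $[0,\infty)$ with Laplace transform $1/\Phi$. Let $\Lambda_x=\sum_yJ(y-x)w_y$, so that $\X$ leaves $x$ at rate $\tau_x^{a-1}\Lambda_x$. Write
$$\mathrm{Asl}_{\ha}(x)=\frac{\sin\pi\ha}\pi\int_0^xy^{\ha-1}(1-y)^{-\ha}dy .$$

\begin{theorem}\label{aging}
Assume (\ref{hyp}), and let $s>0$. As $t\to\infty$:
\begin{itemize}
\item[(i)] $\mathbb P_0(\X_t=\X_{(1+s)t})\to\mathrm{Asl}_{\ha}(1/(1+s))$ in $P$-probability.
\item[(ii)] Under $P$, the pair $(t^{-1/(1-\rho)}\tau_{\X_t},\Lambda_{\X_t})$ converges in distribution to $(\mathcal V,\Lambda_0)$, where $\mathcal V$ is independent of $\Lambda_0$ and has law
$$\Big(\int_0^1e^{-\sigma(v)(1-y)}U(dy)\Big)\,kv^\rho\,\nu(dv).$$
Consequently, the $P$-probability that $\X$ makes no jump during the interval $[t,t+st^{(1-a)/(1-\rho)}]$ converges to $E\exp(-s\mathcal V^{a-1}\Lambda_0)$.
\end{itemize}
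\end{theorem}

Theorem~\ref{main} does not distinguish nearby sites, so we need an estimate at the trap itself. For $\lambda>0$ and $\mu\ge0$, let $G_{\lambda,\mu}$ be the Green function of $X$ killed at rate $\mu/n+\lambda\tau_x/b$ at $x$. It is symmetric. By the Dirichlet principle,
$$\Gamma_{\lambda,\mu}:=\frac1{G_{\lambda,\mu}(0,0)}=\inf\Big\{\D(F)+\sum_y\Big(\frac\mu n+\frac{\lambda\tau_y}b\Big)F(y)^2\Big\},$$
where the infimum is over finitely supported $F:\Z^d\to[0,1]$ with $F(0)=1$. Let $q_x(s)=\mathbb P_x(\X_{bs}=x)$.

\begin{lemma}\label{green}
Fix $\eps\in(0,1)$. There are numbers $\eta_n\to0$ and events $\mathcal G_n\subset\{0\in\T_\eps\}$, with $P(\mathcal G_n\mid0\in\T_\eps)\to1$, on which
\begin{equation}\label{gam}
|u^{-\rho}\Gamma_{\lambda,\mu}-kv^\rho-\lambda v|\le\eta_n(1+\lambda+\mu)\qquad\text{for all }\lambda>0,\ \mu\ge0 .
\end{equation}
Furthermore, $\sup_{s\geq0}|q_0(s)-e^{-\sigma(v)s}|\to0$ uniformly on $\mathcal G_n$.
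\end{lemma}

\noindent{\bf Proof.} We condition on $0\in\T_\eps$. For $F$ as in the infimum, Parseval's identity and (\ref{four}) give
$$\bar F^2\le CK^{\gamma-d}\tau_0^{-\rho}\D(F).$$
So either $\D(F)\ge k\tau_0^\rho$ or $\bar F\le CK^{(\gamma-d)/2}$. Lemma~\ref{cap}(b), with $\eta$ small and $K$ large, then shows that $\inf_F\D(F)\ge(k-o(1))\tau_0^\rho$ in probability. The term $y=0$ of the sum is at least $\lambda\tau_0/b=\lambda vu^\rho$. This gives the lower bound in (\ref{gam}).

For the upper bound, take $F=h$ from Lemma~\ref{cap}(a). The nonnegative variable $\tau_0^{-\rho}\D(h)$ has mean at most $k+\eta$, and it is at least $k-o(1)$ in probability. It is therefore at most $k+\sqrt\eta$ with probability at least $1-\sqrt\eta-o(1)$. The remaining terms are negligible by (\ref{sparse}). Indeed, $|B_0|/n=u^\rho|B_0|u^{-\alpha}=o(u^\rho)$. Also,
$$b^{-1}\sum_{y\in B_0\setminus\{0\}}\tau_y=u^\rho\sum_{y\in B_0\setminus\{0\}}\tau_y/u ,$$
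and the last sum vanishes in probability because $E\min(1,\tau_y/u)\le Cu^{-\alpha}$. Letting $\eta\to0$ slowly with $n$ gives (\ref{gam}).

The Laplace transform of $q_0$ is $\tau_0/(b\Gamma_{\lambda,0})$. On $\mathcal G_n$ it equals $(\lambda+\sigma(v))^{-1}+o(1)$. By reversibility and the spectral theorem, $q_0$ is nonincreasing. The last claim now follows from the continuity theorem, applied along sequences for which $v$ converges. $\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{aging}.} We take $t=b$. Fix $\eps$ and $\mu>0$, and let $T_x$ be the hitting time of $x$ by $X$. Define a measure $M_n$ on triples $(y,v,\Lambda)$ by
$$M_n(\cdot)=\sum_xE\Big[e^{-\mu T_x/n};\ T_x<\infty,\ \theta_x\tau\in\mathcal G_n,\ \big(S_{T_x}/b,\,\tau_x/u,\,\Lambda_x\big)\in\cdot\Big].$$
With $G=G_{\lambda,\mu}$, we have
$$\mathbb E_0\,e^{-\mu T_x/n-\lambda S_{T_x}/b}=\frac{G(0,x)}{G(x,x)},\qquad\sum_xG(x,0)=\frac n\mu f_n .$$
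Let $g=g(v,\Lambda)\ge0$ be bounded and continuous. By translation invariance,
$$\int e^{-\lambda y}g\,dM_n=\frac n\mu E\big[g(v,\Lambda_0)\,\Gamma_{\lambda,\mu}f_n;\ \mathcal G_n\big].$$
Now use (\ref{attrap}), (\ref{gam}), the identity $(kv^\rho+\lambda v)(1-p(v))=kv^\rho$, and the independence of $\Lambda_0$ and $\tau_0$. We find that the right side converges to
$$\frac1{\mu+\Phi(\lambda)}\int_\eps^{1/\eps}Eg(v,\Lambda_0)\,kv^\rho\,\nu(dv).$$
Let $U_\mu$ be the measure with Laplace transform $1/(\mu+\Phi)$. It increases to the atomless measure $U$ as $\mu\downarrow0$. By the continuity theorem, the restriction of $M_n$ to $\{y\le1\}$ converges weakly to the corresponding restriction of
$$U_\mu(dy)\otimes kv^\rho1\{\eps<v\le1/\eps\}\nu(dv)\otimes P(\Lambda_0\in d\Lambda).$$

For $s\ge0$, the strong Markov property gives
$$\mathbb P_0(\X_b=\X_{(1+s)b}=x)=\mathbb E_0\big[q_x(1-S_{T_x}/b);\ S_{T_x}\le b\big]\,q_x(s).$$
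Sum over the sites with $\theta_x\tau\in\mathcal G_n$, insert the factor $e^{-\mu T_x/n}\le1$, and apply Lemma~\ref{green}. Let $n\to\infty$, and then $\mu,\eps\to0$. We obtain
\begin{multline}\label{agelow}
\liminf_nE\big[g(\tau_{\X_b}/u,\Lambda_{\X_b});\ \X_b=\X_{(1+s)b}\big]\\
\ge\int_0^1U(dy)\int_0^\infty Eg(v,\Lambda_0)\,e^{-\sigma(v)(1+s-y)}\,kv^\rho\,\nu(dv).
\end{multline}
Write $\Phi(\lambda)=C_0\lambda^{\ha}$. Comparing Laplace transforms by means of (\ref{Phi}), we get
$$U(dy)=\frac{y^{\ha-1}dy}{C_0\Gamma(\ha)},\qquad\int_0^\infty e^{-\sigma(v)y}kv^\rho\,\nu(dv)=\frac{C_0y^{-\ha}}{\Gamma(1-\ha)}.$$
So for $g=1$ the right side of (\ref{agelow}) equals $\mathrm{Asl}_{\ha}(1/(1+s))$.

When $s=0$ this value is $1$. Applying (\ref{agelow}) to $g$ and to $\sup g-g$ then proves the convergence in (ii). The last statement of (ii) follows from the Markov property at time $t$.

For (i), recall the classical arcsine law $P(\Upsilon^{-1}_1=\Upsilon^{-1}_{1+s})=\mathrm{Asl}_{\ha}(1/(1+s))$. The process $Z$ is independent of $\Upsilon$ and has atomless increments. So this is also the probability that the limit in Theorem~\ref{main} takes the same value at times $1$ and $1+s$. The limit is almost surely continuous at both times, and the diagonal is closed. Theorem~\ref{main} therefore gives
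$$\mathbb P_0(\X_b=\X_{(1+s)b})\le\mathrm{Asl}_{\ha}(1/(1+s))+o(1)\qquad\text{in }P\text{-probability}.$$
By (\ref{agelow}), the mean of the left side satisfies the reverse inequality. This proves (i). $\square$

\section{Localization}\label{secloc}

We now replace (\ref{hyp}) by
\begin{equation}\label{hyp2}
d\ge1,\qquad\beta<2,\qquad\alpha<a<\alpha(1+\beta/d),\qquad a\le1 .
\end{equation}
Put
$$\vartheta=\frac\alpha a,\qquad D=\frac d\vartheta,\qquad\omega=d+\beta-D,\qquad\zeta=\omega+\frac{d(1-a)}\alpha=d+\beta+\frac{d(1-2a)}\alpha .$$
Then $\vartheta<1$ is the tail index of $w_0$, and $0<\omega<\beta$. Until non-explosion has been proved, all processes are understood to be the minimal ones.

\begin{theorem}\label{loc}
Assume (\ref{hyp2}). Then $\X$ does not explode. For every $\eta>0$ there are $L,N<\infty$ such that, for all large $t$, with $P$-probability at least $1-\eta$,
$$|\X_t|\ge L^{-1}t^{1/\zeta}\quad\text{and}\quad\X_t\text{ is one of the $N$ deepest traps in }Q_{Lt^{1/\zeta}}.$$
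In particular,
$$\lim_{N\to\infty}\ \liminf_{t\to\infty}\ E\Big[\max_{|B|=N}\mathbb P_0(\X_t\in B)\Big]=1 .$$
\end{theorem}

\begin{remark}
Together with Remark~\ref{deloc}, this establishes a localization transition at $a=\alpha$ whenever $\beta<\min(d,2)$. The displacement exponents $\ha/\beta$ and $1/\zeta$ agree at $a=\alpha$. For $d=1$ and $\beta\in(1,2)$, the exponent $1/\zeta$ is strictly larger than the exponent $1/(\beta+1/\alpha-1)$ of the quasistable process of \cite{BF}.
\end{remark}

Let $\chi_R$ be a $C/R$-Lipschitz function with values in $[0,1]$, equal to $1$ on $Q_R$ and to $0$ off $Q_{2R}$. Put $\Theta_R=R^{\omega-D}\D(\chi_R)$ and $w(B)=\sum_{x\in B}w_x$.

\begin{lemma}\label{cacc}
The family $(\Theta_R)_{R\ge1}$ is tight. Moreover, consider the walk with rates $c_{xy}/\mu_x$, where $\mu_x>0$. Let $T_{\rm out}$ be its exit time from $Q_{2R}$, let $T>0$, and put $g(x)=\mathbb E_xe^{-T_{\rm out}/T}$. Then
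\begin{equation}\label{cacc1}
\D_{Q_R}(g)+T^{-1}\sum_{x\in Q_R}\mu_xg(x)^2\le\Theta_RR^{D-\omega}.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} We have
$$\D(\chi_R)\le\frac C{R^2}\sum_{x,y\in Q_{4R}}c_{xy}|x-y|^2+Cw(Q_{2R})\sum_{y\notin Q_{4R}}J(y)w_y .$$
Outside an event of probability $CM^{-\vartheta}$, all weights in $Q_{4R}$ are at most $MR^D$. Also $E(w_0;w_0\le MR^D)\le C_MR^{D-d}$. So the first term is tight on the scale $R^{2D-d-\beta}=R^{D-\omega}$, and $w(Q_{2R})$ is tight on the scale $R^D$. Since $E\min(1,hw_0)\le Ch^\vartheta$ and $(d+\beta)\vartheta>d$,
$$E\min\Big(1,\delta R^\omega\sum_{y\notin Q_{4R}}J(y)w_y\Big)\le C\sum_{y\notin Q_{4R}}(\delta R^\omega J(y))^\vartheta\le C\delta^\vartheta .$$
This proves tightness.

In $Q_{2R}$ we have $\sum_yc_{xy}(g(y)-g(x))=\mu_xg(x)/T$. Multiply by $\chi_R(x)^2g(x)$ and sum over $x$. Writing $\chi=\chi_R$, use the identity
$$(g_x-g_y)(\chi_x^2g_x-\chi_y^2g_y)=(\chi_xg_x-\chi_yg_y)^2-g_xg_y(\chi_x-\chi_y)^2 .$$
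As $0\le g\le1$, we get $\D(\chi g)+T^{-1}\sum_x\mu_x\chi_x^2g_x^2\le\D(\chi)$, which implies (\ref{cacc1}). $\square$

\medskip
Let $Y$ jump from $x$ to $y$ at rate $c_{xy}/w_x=J(y-x)w_y$. Then $\X$ is $Y$ run with the clock $\int_0^t\tau_{Y_s}^{1-a}ds$. The main step is to confine $Y$. Its reversible measure $w$ has infinite mean, so there is no stationary law for the environment seen from $Y$ to rely on.

\begin{lemma}\label{conf}
$\displaystyle\lim_{\eps\to0}\limsup_{R\to\infty}P(Y\text{ leaves }Q_R\text{ by time }\eps R^\omega)=0$.
\end{lemma}

\noindent{\bf Proof.} Put $T=\eps R^\omega$. As $\beta<2$, the following two cases cover all values of $\omega$.

\medskip\noindent\emph{The case $\omega>\beta/2$.}
We may take $R=2^M$, provided that we replace $Q_R$ by $Q_{3R}$ in the statement. Let $g$ be as in Lemma~\ref{cacc}, with $\mu_x=w_x$, and let $B=\{1,\dots,R\}^d$. By translation invariance,
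$$P(Y\text{ leaves }Q_{3R}\text{ by time }T)\le e\,E\Big[R^{-d}\sum_{x\in B}g(x)\Big].$$
For a dyadic subcube $\Delta$ of $B$, let $g_\Delta$ be the $w$-weighted average of $g$ on $\Delta$. Let $\mathrm{av}_j$ denote the plain average over the dyadic subcubes of side $2^j$, and put
$$W_j=\big(\mathrm{av}_j\,[2^{jD}/w(\Delta)]^2\big)^{1/2}.$$
Bounding $w(\Delta)$ below by the largest weight in $\Delta$, we get $P(w(\Delta)\le2^{jD}/y)\le e^{-cy^\vartheta}$ for $y\ge1$. Hence $\sup_jEW_j^2<\infty$.

If $\Delta$ has side $2^j$ and parent $\Delta'$, Jensen's inequality gives
$$(g_\Delta-g_{\Delta'})^2\le\frac{\sum_{x,y\in\Delta'}w_xw_y(g(x)-g(y))^2}{w(\Delta)w(\Delta')}\le\frac{C2^{j(d+\beta)}\D_{\Delta'}(g)}{w(\Delta)^2}.$$
By the Cauchy--Schwarz inequality and (\ref{cacc1}), and since $2d+\beta-2D=2\omega-\beta$,
$$\mathrm{av}_j|g_\Delta-g_{\Delta'}|\le C\,\Theta_R^{1/2}\,2^{-(M-j)(\omega-\beta/2)}W_j .$$
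Fix an integer $l\le M$. By (\ref{cacc1}) we also have $\sum_{x\in B}w_xg(x)^2\le\eps\Theta_RR^D$, so that
$$\mathrm{av}_{M-l}\,g_\Delta\le(\eps\Theta_R2^{lD}W_{M-l})^{1/2}.$$
Telescoping over $0\le j<M-l$, we get $R^{-d}\sum_{x\in B}g(x)\le\Theta_R^{1/2}W$, where
$$EW\le C2^{-l(\omega-\beta/2)}+C(\eps2^{lD})^{1/2}.$$
Choose $l$ large and then $\eps$ small. Since $\Theta_R$ is tight and $g\le1$, the claim follows.

\medskip\noindent\emph{The case $\omega<1$.}
Let $H_y(s)=\int_0^sJ(y-Y_{s'})ds'$ and $\varphi(h)=-\log Ee^{-hw_0}$. Then $\varphi(h)\le Ch^\vartheta$ for $h\le1$. Given $\tau$, the density of a path on $[0,s]$ is proportional to
$$\prod_yw_y^{n_y}e^{-w_yH_y(s)},$$
where $n_y$ counts the jumps to $y$. So under $P$, given the path up to time $s$, the weight of an unvisited site $y$ has law proportional to $e^{-wH_y(s)}P(w_0\in dw)$. The first entrance at $y$ therefore has intensity $\varphi'(H_y(s))\,dH_y(s)$.

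When $Y$ first enters $y$, join $y$ by a segment to a nearest site visited earlier, and let $\delta_y\ge1$ be the length of this segment. Let $\mathcal L(s)$ be the sum of $\min(\delta_y,R)$ over the sites entered by time $s$. Let $T'$ be the minimum of $T$ and the first time at which $\mathcal L\ge R$. Before $T'$, the visited sites lie on a tree of length less than $R$ through the origin. Thus they lie in $Q_R$, and for $1\le2^j\le R$ they are covered by $CR2^{-j}$ balls of radius $2^j$. It suffices to bound $P(\mathcal L(T')\ge R)$.

Let $N_j$ count the sites entered by time $T'$ with $\delta_y\ge2^j$. Then
$$\mathcal L(T')\le2\sum_{1\le2^j\le R}2^jN_j .$$
Put
$$H_y^j=\int_0^{T'}J(y-Y_s)1\{|y-Y_s|\ge2^j\}\,ds .$$
As long as $y$ is at distance at least $2^j$ from the visited set and $s\le T'$, we have $H_y(s)\le H_y^j$. Among the sites counted by $N_j$, those with $H_y\ge1$ at entrance number at most $\sum_y(H_y^j)^\vartheta$. By the formula for the intensity, the others have expected number at most $E\sum_y\varphi(\min(H_y^j,1))$. So
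$$EN_j\le C\,E\sum_y(H_y^j)^\vartheta .$$
Assign each site visited before $T'$ to one of the covering balls. Let $x_i$ be the center of the $i$-th ball, and $t_i$ the time spent at its sites before $T'$. Then $\sum_it_i\le T$ and $H_y^j\le C\sum_it_i(2^j+|y-x_i|)^{-d-\beta}$. Subadditivity and concavity of $h\mapsto h^\vartheta$ give
$$\sum_y(H_y^j)^\vartheta\le C2^{-j\omega\vartheta}\sum_it_i^\vartheta\le C2^{-j\omega\vartheta}(R2^{-j})^{1-\vartheta}T^\vartheta .$$
Since $\omega<1$, we conclude that
$$E\mathcal L(T')\le C\eps^\vartheta R\sum_{1\le2^j\le R}(2^j/R)^{\vartheta(1-\omega)}\le C\eps^\vartheta R .$$
Markov's inequality completes the proof. $\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{loc}.} Fix $\eta>0$. Choose $M$ such that $\max_{x\in Q_R}\tau_x\le MR^{d/\alpha}$ with probability at least $1-\eta$, for all $R\geq1$. Choose $\eps\le M^{a-1}$ such that the probability in Lemma~\ref{conf} is below $\eta$ for large $R$.

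\medskip\noindent\emph{A deep trap is reached.}
Let $\delta>0$ be small, and put
$$\mathcal A_R=\{y\in Q_R:\ w_y\ge\delta^{D+\omega/2}R^D\}.$$
Divide $Q_R$ into cubes of side about $\delta R$. For large $R$, all of them meet $\mathcal A_R$, except with probability $C\delta^{-d}\exp(-c\delta^{-\vartheta\omega/2})$. When they do, $Y$ jumps into $\mathcal A_R$ from any other site of $Q_R$ at rate at least $c\delta^{-\omega/2}R^{-\omega}$. So we can fix $\delta$ such that, for large $R$ and with probability at least $1-2\eta$, $Y$ enters $\mathcal A_R$ by time $\eps R^\omega$ and before leaving $Q_R$.

The corresponding time for $\X$ is at most $\eps R^\omega(MR^{d/\alpha})^{1-a}\le R^\zeta$, outside a further event of probability $\eta$. Thus, with probability at least $1-3\eta$,
\begin{equation}\label{reach}
\X\text{ enters }\mathcal A_R\text{ by time }R^\zeta\text{ and before leaving }Q_R .
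\end{equation}
All $y\in\mathcal A_R$ satisfy $\tau_y\ge\delta_1R^{d/\alpha}$, where $\delta_1>0$ does not depend on $R$.

\medskip\noindent\emph{Confinement of $\X$.}
Apply (\ref{cacc1}) with $\mu_x=\tau_x$ and $T=t$. For $y\in\mathcal A_R$ it gives
$$\mathbb P_y(\X\text{ leaves }Q_{2R}\text{ by time }t)\le e\,\big(\Theta_R\,tR^{-\zeta}/\delta_1\big)^{1/2}.$$
By (\ref{reach}) and the tightness of $\Theta_R$, there is $L_1$ such that
\begin{equation}\label{stay}
P(\X\text{ leaves }Q_{2R}\text{ by time }t)\le4\eta
\end{equation}
whenever $R$ is large and $R\ge L_1t^{1/\zeta}$. As $\eta$ is arbitrary, this shows in particular that $\X$ does not explode.

\medskip\noindent\emph{Shallow traps are avoided.}
Now let $R=t^{1/\zeta}$. Reversibility gives $\mathbb P_y(\X_s=x)\le\tau_x/\tau_y$ for all $s,x,y$. By (\ref{reach}) and the strong Markov property, for $\delta_2>0$ and large $t$,
\begin{align*}
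P\big(\X_t\in Q_{2L_1R},\ \tau_{\X_t}\le\delta_2R^{d/\alpha}\big)&\le3\eta+\frac{C(L_1R)^d\,E(\tau_0;\tau_0\le\delta_2R^{d/\alpha})}{\delta_1R^{d/\alpha}}\\
&\le3\eta+CL_1^d\,\delta_2^{1-\alpha}/\delta_1 .
\end{align*}
Choose $\delta_2$ so that the last term is below $\eta$. By (\ref{stay}), with probability at least $1-8\eta$ the site $\X_t$ lies in $Q_{2L_1R}$ and has depth greater than $\delta_2R^{d/\alpha}$.

For each fixed $l>0$, the expected number of sites of such depth in $Q_{lR}$ is at most $Cl^d\delta_2^{-\alpha}$ for large $R$. Choose $L\ge2L_1$ so that $Q_{R/L}$ contains none of them with probability at least $1-\eta$. Then choose $N$ so that $Q_{LR}$ contains at most $N$ of them with probability at least $1-\eta$. This proves the theorem, with $10\eta$ in place of $\eta$. $\square$

\section*{Appendix: Two homogenization lemmas}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

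We assume (\ref{hyp}). Consider fields $\phi(\tau,y)$ that are antisymmetric, in the sense that $\phi(\theta_y\tau,-y)=-\phi(\tau,y)$. Give them the Hilbert norm
$$\|\phi\|^2=\frac12E\sum_yc_{0y}\phi(\tau,y)^2 .$$
Let $\Sigma^\phi_t$ be the sum of $\phi(\theta_{X_{s-}}\tau,X_s-X_{s-})$ over the jumps of $X$ up to time $t$. Subtracting the compensator from $\Sigma^\phi$ gives a martingale with second moment $2t\|\phi\|^2$. The same holds for the time reversed path. Reversal changes the sign of $\Sigma^\phi$ but not that of its compensator, so $2\Sigma^\phi$ is the difference of a forward and a backward martingale. Doob's inequality gives the well known bound
\begin{equation}\label{fb}
E\sup_{s\le t}|\Sigma^\phi_s|^2\le Ct\|\phi\|^2 .
\end{equation}

If $\beta>2$, the coordinates $y_i$ are fields of finite norm. Let $\phi_i$ be the projection of $y_i$ on the orthogonal complement of the gradients $\nabla\chi=\chi\circ\theta_y-\chi$ of bounded local functions $\chi$. Write $\phi=(\phi_1,\dots,\phi_d)$. Then
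\begin{equation}\label{corr}
\sum_yc_{0y}\phi(\tau,y)=0\ \text{ a.s.},\qquad A_{ij}:=\langle\phi_i,\phi_j\rangle=\langle\phi_i,y_j\rangle .
\end{equation}
By Jensen's inequality, $\xi\cdot A\xi\ge\frac12\sum_yJ(y)(\xi\cdot y)^2$, so $A$ is positive definite.

\medskip
\noindent{\bf Proof of Lemma~\ref{ip}.} For $\beta>2$ this is the argument of \cite{KV,DFGW}. By (\ref{corr}), $\Sigma^\phi$ is a martingale under $\mathbb P_0$. The ergodic theorem and the martingale invariance principle show that it scales to $Z$ for almost every $\tau$. The field $y_i-\phi_i$ is the sum of the gradient of a bounded function and a field of arbitrarily small norm. The contribution of the first to $X-\Sigma^\phi$ is bounded, and that of the second is controlled by (\ref{fb}).

Let $\beta<2$. Claim (a), with a supremum over time, is (\ref{fb}) for the fields $y_i1\{|y|\le\delta n^{1/\beta}\}$. Let $g$ be bounded and continuous on $\{|z|>\delta\}$, and zero elsewhere. By the law of large numbers,
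$$n\sum_yc_{0y}\,g(n^{-1/\beta}y)\to w_0\,m\int g(z)|z|^{-d-\beta}dz\qquad\text{in }L^1(P).$$
This includes (b). By stationarity and the ergodic theorem, the compensator of the jumps of $Z^{(n)}$ larger than $\delta$ converges in probability to $dt\otimes m^2|z|^{-d-\beta}dz$ on $\{|z|>\delta\}$. The limit is deterministic and continuous in time, so these jumps converge in $P$-probability to the Poisson process with that intensity \cite[Chapter VIII]{JS}. Letting $\delta\to0$ and using (a) finishes the proof. $\square$

\medskip
\noindent{\bf Proof of Lemma~\ref{cap}.} Write $r=r(\ell)$ and $B=B_0$. Recall that $\ell^\rho=r^{d-\gamma}$, and note that $\ell^{a-\rho}=r^\beta$. We use the Sobolev--Poincar\'e inequality and the compact embedding for $H^{\gamma/2}$ on cubes; see \cite{DPV} for $\gamma<2$.

\medskip\noindent\emph{Proof of (a).}
The infimum in (\ref{k}) can be restricted to smooth compactly supported $G$ that equal $1$ near $0$. To see this, first truncate $G$ to $[0,1]$. Next take its maximum with a bump of radius $\delta$, which costs $O(\delta^{d-\gamma})$. Then pass to $(G-\delta)_+/(1-\delta)$, which is in $L^2$. Finally mollify and cut off. Fix such a $G$ with value at most $k+\eta/2$, and take $K$ such that its support lies inside $Q_K$.

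If $\beta<2$, let $h(x)=G(x/r)$. The conditional mean of $\ell^{-\rho}\D(h)$ is a Riemann sum. The pairs avoiding $0$ give $\I_{\R^d}(G)$ in the limit, and the pairs containing $0$ give the second term of (\ref{k}).

If $\beta>2$, choose bounded local $\chi=(\chi_1,\dots,\chi_d)$ with $\|y_i+\nabla\chi_i-\phi_i\|$ small. Let
$$h(x)=G(x/r)+r^{-1}\nabla G(x/r)\cdot\chi(\theta_x\tau).$$
For large $r$, this function does not depend on $\tau_0$ and equals $1$ within a distance $cr$ of the origin. Moreover,
$$h(x+y)-h(x)=r^{-1}\nabla G(x/r)\cdot\big(y+\nabla\chi(\theta_x\tau,y)\big)+O\big(r^{-1}|y|\min(1,|y|/r)\big),$$
and the error vanishes unless $x$ or $x+y$ is in $B$. As $\sum_yJ(y)|y|^2<\infty$, the error has mean energy $o(r^{d-2})$. By stationarity, the main term has mean energy at most $r^{d-2}(\I_{\R^d}(G)+\eta/4)$, if $\chi$ is well chosen and $r$ is large. The pairs containing $0$ contribute as before.

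In both cases, truncating $h$ to $[0,1]$ can only lower its energy.

\medskip\noindent\emph{The continuum version of (b).}
We claim that for $K$ large, all $F:Q_K\to[0,1]$ and $s\in[0,1]$ satisfy
\begin{equation}\label{cont}
\I_{Q_K}(F)+m\int_{Q_K}\frac{(s-F(z))^2}{|z|^{d+\beta}}\,dz\ge k(s-\bar F)^2-\eta/2,
\end{equation}
where $\bar F$ is now the average over $Q_K$. Otherwise there are counterexamples $(F_j,s_j)$ with $K_j\to\infty$, and their energies are at most $k$. By the scale invariant Sobolev--Poincar\'e inequality, $F_j-\bar F_j$ is bounded in $L^{2^*}(Q_{K_j})$. Along a subsequence it converges in $L^2_{\rm loc}$ to some $G\in L^{2^*}(\R^d)$, and $s_j-\bar F_j\to s'$. By lower semicontinuity,
$$\I_{\R^d}(G)+m\int(s'-G)^2|z|^{-d-\beta}dz\le k{s'}^2-\eta/2 .$$
This is impossible if $s'=0$, and otherwise $G/s'$ contradicts (\ref{k}).

\medskip\noindent\emph{Proof of (b).}
We use the following form of the ergodic theorem. If $\varphi\in L^1(P)$, then almost surely $z\mapsto\varphi(\theta_{\lfloor rz\rfloor}\tau)$ converges to $E\varphi$ weakly in $L^1(Q_K)$ as $r\to\infty$. Weakly convergent sequences in $L^1$ are uniformly integrable. So we may also test against uniformly bounded functions that converge in measure, and the same holds for tensor products in two variables.

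Fix a typical $\tau$, and replace $\tau_0$ by $\ell$. Suppose that functions $F_\ell$ violate (b) along a sequence $\ell\to\infty$. Then $\D_B(F_\ell)\le kr^{d-\gamma}$. On a cube $\Delta$ of side $R$, the inequality $c_{xy}\ge J(y-x)$ gives the Poincar\'e inequality
$$\min_{t\in\R}\sum_{x\in\Delta}(F(x)-t)^2\le CR^\gamma\D_\Delta(F).$$
Using it on cubes of side $\delta r$, we see that the step functions $z\mapsto F_\ell(\lfloor rz\rfloor)$ are precompact in $L^2(Q_K)$. Pass to a subsequence along which they converge to $F$ and $F_\ell(0)\to s$. It suffices to show that $\liminf\ell^{-\rho}\D_B(F_\ell)$ is at least the left side of (\ref{cont}). This contradicts the choice of $F_\ell$, so that (b) holds almost surely for all large $\ell$.

The pairs containing $0$ contribute $r^\beta\sum_{y\in B}J(y)w_y(F_\ell(y)-F_\ell(0))^2$. Restrict this sum to $|y|>\delta r$, apply the ergodic theorem, and let $\delta\to0$. This yields the second term of (\ref{cont}). It remains to prove, with $B'=B\setminus\{0\}$, that
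\begin{equation}\label{liminf}
\liminf r^{\gamma-d}\D_{B'}(F_\ell)\ge\I_{Q_K}(F).
\end{equation}
If $\beta<2$, this follows in the same way, by restricting to pairs with $|x-y|>\delta r$.

Let $\beta>2$. We work in the original environment, which has the same conductances on $B'$, and we set $F_\ell=0$ off $B'$. Let $g$ be a smooth vector field with compact support in the interior of $Q_K\setminus\{0\}$. Define the antisymmetric function
$$j_{xy}=\frac1{2r}\big(g(x/r)+g(y/r)\big)\cdot\phi(\theta_x\tau,y-x).$$
Completing the square, we get
$$\D_{B'}(F_\ell)\ge\sum_{x,y\in B'}c_{xy}\big(F_\ell(y)-F_\ell(x)\big)j_{xy}-\frac12\sum_{x,y\in\Z^d}c_{xy}j_{xy}^2 .$$
By convexity and the ergodic theorem, the subtracted term is at most $r^{d-2}(\int g\cdot Ag+o(1))$.

Extend the first sum to all $x,y\in\Z^d$; this only adds pairs at distance at least $cr$. By antisymmetry and (\ref{corr}), the extended sum equals
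$$-r^{-1}\sum_xF_\ell(x)\sum_yc_{x,x+y}\big(g((x+y)/r)-g(x/r)\big)\cdot\phi(\theta_x\tau,y).$$
Now replace the increment of $g$ by its first order Taylor term. The errors made in these two steps are at most
$$Cr^{-2}\sum_{x\in B}\sum_yc_{x,x+y}|y|\,|\phi(\theta_x\tau,y)|\min(1,|y|/r).$$
This is $o(r^{d-2})$ by the ergodic theorem, because $\sum_yc_{0y}|y||\phi(\tau,y)|$ is integrable. Since $E\sum_yc_{0y}y_j\phi_i=2A_{ij}$, we arrive at
$$\liminf r^{2-d}\D_{B'}(F_\ell)\ge-2\int F\,\mathrm{div}(Ag)-\int g\cdot Ag .$$
Taking the supremum over $g$ gives (\ref{liminf}), since a point is removable for $H^1$ when $d\ge3$. $\square$

\end{document}
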